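\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\bR{\mathbb{R}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Height estimates and a critical contact angle for capillary surfaces in cusp domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a capillary surface between two vertical walls that meet in a cusp. Its height near the tip was known under conditions on the higher derivatives of the walls, and the remaining cases are the subject of two conjectures of Aoki and De Sterck. For contact angles $\gamma_1,\gamma_2\in(0,\pi)$ with $\gamma_1+\gamma_2\ne\pi$, we prove that the height is asymptotic to $(\cos\gamma_1+\cos\gamma_2)/(\kappa h)$ in every $C^1$ cusp, where $h$ is the width. For $\gamma_1+\gamma_2=\pi$, we show that every $C^1$ cusp has an explicit critical angle which separates bounded from unbounded solutions. This angle is zero when $h$ is monotone, whatever the curvature of the walls. Among $C^{1,\alpha}$ cusps, $\alpha<1$, it takes every value in $[0,\pi/2]$.
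\end{abstract}

\section{Introduction and main results}

Let $f,g\in C^1([0,a])$ satisfy
\begin{equation}\label{cusp}
f(0)=g(0)=f'(0)=g'(0)=0,\qquad h:=f-g>0\quad\mbox{on }(0,a].
\end{equation}
Their graphs $\Gamma_1=\{y=f(x)\}$ and $\Gamma_2=\{y=g(x)\}$, $0<x<a$, are the walls of the cusp
$$\Omega=\{(x,y)\in\bR^2~|~0<x<a,\ g(x)<y<f(x)\}.$$
We write $\Omega(x_1,x_2)=\Omega\cap\{x_1<x<x_2\}$. The height $u$ of a liquid at rest in the vertical container $\Omega\times\bR$ solves
\begin{equation}\label{problem}
\left\{
\begin{aligned}
\Div Tu&=\kappa u&&\mbox{in }\Omega,\\
Tu\cdot\nu&=\cos\gamma_i&&\mbox{on }\Gamma_i,\ i=1,2,
\end{aligned}
\right.
\qquad\quad Tu:=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}.
\end{equation}
Here $\kappa>0$ is the capillarity constant, $\nu$ is the outer unit normal, and $\gamma_1,\gamma_2\in[0,\pi]$ are the contact angles. Nothing is prescribed at the tip or on $\{x=a\}$. We set
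$$\beta_i=\cos\gamma_i,\qquad\beta=\beta_1+\beta_2.$$
Thus $\beta=0$ exactly when the angles are supplementary, $\gamma_1+\gamma_2=\pi$.

At a corner of positive opening $2\alpha<\pi$, with one contact angle $\gamma<\pi/2$, Concus and Finn \cite{CF} found a dichotomy: $u$ is bounded if $\alpha+\gamma>\pi/2$, and grows like the reciprocal of the distance to the corner if $\alpha+\gamma<\pi/2$. Miersemann \cite{M} obtained an asymptotic expansion in the second case. Corners with two different contact angles were treated by Lancaster and Siegel \cite{LS} and by Chen, Finn and Miersemann \cite{CFM}. See \cite{F} for the general theory.

A cusp is a corner of opening zero. Scholz \cite{S} obtained asymptotic formulas for cusps of power type. Aoki and Siegel \cite{AS} proved that for $\beta\neq0$,
\begin{equation}\label{AS_formula}
\kappa u=\frac{\beta}{h}+O\Big(\frac{h'}{h}\Big),
\end{equation}
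under conditions on the higher derivatives of $f$ and $g$ which admit, for instance, exponential cusps. For $\beta=0$, they proved that $u$ is bounded, and then continuous at the tip, provided that the walls have finite curvature there. Two problems remained open. In substance they are as follows.
\begin{itemize}
\item[(Q1)] If $\beta\ne0$, is $\kappa u$ asymptotic to $\beta/h$ in every cusp? The typical missing case is an osculatory cusp of infinite curvature, such as $g=x^{3/2}$, $f=x^{3/2}+x^3$.
\item[(Q2)] If $\beta=0$, is $u$ still bounded when the curvature of the walls is infinite at the tip?
\end{itemize}
Aoki and De Sterck \cite{ADS} studied both problems numerically and conjectured affirmative answers.

In this paper we answer both questions. The answer to (Q1) is yes. The answer to (Q2) is yes for cusps of monotone width, but no in general, and we identify the geometric quantity that decides it.

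By a \emph{solution} we mean a function $u\in C^2(\Omega)$ which belongs to $W^{1,1}(\Omega(x_1,x_2))$ whenever $0<x_1<x_2<a$, and satisfies
\begin{equation}\label{weak}
\int_\Omega\big(Tu\cdot\nabla\varphi+\kappa u\varphi\big)=\beta_1\int_{\Gamma_1}\varphi+\beta_2\int_{\Gamma_2}\varphi
\end{equation}
for all bounded $\varphi\in W^{1,1}(\Omega)$ vanishing for $x$ near $0$ and near $a$. Classical solutions are included. These exist when $0<\gamma_i<\pi$ and the walls are smooth for $x>0$, by exhaustion with smooth domains and the local height and gradient bounds of \cite{CF,SS}. Our results apply to every solution, and ``bounded'' always means bounded near the tip.

\begin{theorem}\label{thm_height}
Assume \eqref{cusp} and $0<\gamma_1,\gamma_2<\pi$. Then every solution satisfies
\begin{equation}\label{laplace}
\lim_{x\to0}\ \sup_{g(x)<y<f(x)}\big|\kappa h(x)u(x,y)-\beta\big|=0.
\end{equation}
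The value $\gamma_1\in\{0,\pi\}$ is also allowed if $f\in C^2(0,a)$ and $hf''\to0$ as $x\to0$, and likewise for $\gamma_2$ and $g$.
\end{theorem}

For more regular walls we recover the remainder in \eqref{AS_formula}, after a correction of the main term.

\begin{theorem}\label{thm_remainder}
Assume \eqref{cusp}, $0<\gamma_1,\gamma_2<\pi$ and $\beta\ne0$. Suppose that $f,g\in C^3(0,a)$, $h'>0$, and
\begin{equation}\label{regular}
|g''|+h|g'''|+\frac{|h''|}{h'}\le C_0\frac{h'}{h}\quad\mbox{on }(0,a).
\end{equation}
Then every solution satisfies, uniformly in $y$,
$$\kappa u=\frac{\beta\sqrt{1+g'^2}}{h}+O\Big(\frac{h'}{h}\Big)\quad\mbox{as }x\to0.$$
\end{theorem}

The cusp in (Q1) satisfies \eqref{regular}. There $g'^2/h$ is of order $x^{-2}$ and $h'/h=3/x$, so the square root cannot be omitted.

We turn to supplementary angles. The difference between the lengths of the two walls, measured from the tip, is
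$$\ell(x)=\int_0^x\Big(\sqrt{1+f'^2}-\sqrt{1+g'^2}\Big).$$
Let $\Theta\in[0,\infty]$ be the infimum of all $\theta\ge0$ for which there are $M,r_0>0$ such that
\begin{equation}\label{Theta}
|\ell(x_2)-\ell(x_1)|\le\theta\big(h(x_1)+h(x_2)\big)+M|\Omega(x_1,x_2)|
\end{equation}
whenever $0<x_1<x_2\le r_0$. We put $\Theta=\infty$ if there is no such $\theta$, and call $\gamma_*=\arctan\Theta\in[0,\pi/2]$ the \emph{critical angle} of the cusp. Our main result is an analogue, for cusps, of the dichotomy of Concus and Finn.

\begin{theorem}\label{thm_critical}
Assume \eqref{cusp}, and let $\gamma_1=\gamma$, $\gamma_2=\pi-\gamma$, with $0<\gamma<\pi$.
\begin{itemize}
\item[(a)] If $\gamma_*<\gamma<\pi-\gamma_*$, or if $\gamma=\pi/2$, then every solution is bounded.
\item[(b)] If $\gamma<\gamma_*$ or $\gamma>\pi-\gamma_*$, then every solution is unbounded.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor_monotone}
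In the setting of Theorem \ref{thm_critical}, suppose that $h$ is nondecreasing near $0$, or that $f,g\in C^{1,1}([0,a])$. Then $\gamma_*=0$, so every solution is bounded. In the first case there is moreover a constant $u_0$ such that $u(x,y)=u_0+o(x)$, uniformly in $y$.
\end{corollary}

\begin{corollary}\label{cor_examples}
For every $\alpha\in(0,1)$ and $\gamma_0\in[0,\pi/2]$ there is a cusp with $g=0$, $f\in C^{1,\alpha}([0,a])\cap C^\infty((0,a])$ and $\gamma_*=\gamma_0$. In particular, there is a $C^{1,\alpha}$ cusp in which all solutions are unbounded, for every pair of supplementary angles in $(0,\pi)$ other than $(\pi/2,\pi/2)$.
\end{corollary}

\begin{remark}
The simplest example is $g=0$, $f=x^3+Ax^4\sin(x^{-2})$, for which $\tan\gamma_*=A^2/3$. The borderline angles $\gamma=\gamma_*$ and $\gamma=\pi-\gamma_*$ are not treated here when $0<\gamma_*<\pi/2$. The angles $0$ and $\pi$ have to be excluded from Corollary \ref{cor_monotone}; see Remark \ref{rem_zero}.
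\end{remark}

Section 2 contains a comparison lemma. Theorems \ref{thm_height} and \ref{thm_remainder} are proved in Section 3, and Theorem \ref{thm_critical} in Section 4. The two corollaries are derived in Section 5.

\section{A comparison lemma}

For small $x_0>0$ we always write $h_0=h(x_0)$. By \eqref{cusp}, $h_0=o(x_0)$ as $x_0\to0$. Moreover, for each fixed $K$, uniformly for $|x-x_0|\le Kh_0$,
\begin{equation}\label{window}
f(x)=f(x_0)+o(h_0),\qquad g(x)=g(x_0)+o(h_0),\qquad\nu=\pm e_2+o(1),
\end{equation}
with the plus sign on $\Gamma_1$ and the minus sign on $\Gamma_2$. If $u$ is a solution, then $-u$ is a solution for the angles $\pi-\gamma_i$.

Let $G\subset\Omega(x_1,x_2)$, $0<x_1<x_2<a$, be bounded by arcs of the walls and by finitely many segments transversal to them. Since $Tu$ is bounded and continuous in $\Omega$, linear cutoff functions in \eqref{weak} give
\begin{equation}\label{gauss}
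\kappa\int_Gu=\sum_{i=1}^2\beta_i\,|\partial G\cap\Gamma_i|+\int_{\partial G\cap\Omega}Tu\cdot n_G,
\end{equation}
where $n_G$ is the outer unit normal of $G$.

The following is a form of the comparison principle of Concus and Finn \cite{CF}. We include the proof because our walls are only $C^1$.

\begin{lemma}\label{comparison}
Let $u$ be a solution. Let $D$ be a bounded open set with piecewise $C^1$ boundary and $\overline D\subset\{0<x<a\}$, and let $v\in C^2(D)$ satisfy
$$\Div Tv\le\kappa v\quad\mbox{in }D\cap\Omega,\qquad Tv\cdot\nu\ge\beta_i\quad\mbox{on }D\cap\Gamma_i.$$
Suppose that at each $P\in\partial D\cap\overline\Omega$, either $u\le v$ in $D\cap\Omega$ near $P$, or $\partial D$ is $C^1$ near $P$ and $Tv$ tends to $n_D(P)$ at $P$. Then $u\le v$ in $D\cap\Omega$.
\end{lemma}

\begin{proof}
In $D$, put $d=\dist(\cdot,\partial D)$, $\chi_j=\min\{1,(jd-1)_+\}$ and $\psi=\min\{1,(u-v)_+\}$. Use $\varphi=\chi_j\psi$, extended by zero, in \eqref{weak} and in the corresponding inequality for $v$. Since $(Tu-Tv)\cdot\nabla(u-v)\ge0$ and $|Tu|\le1$,
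$$\kappa\int_{D\cap\Omega}(u-v)\chi_j\psi\le\int_{D\cap\Omega}\psi\,(Tv-Tu)\cdot\nabla\chi_j\le j\int_{\Omega\cap\{1/j<d<2/j\}}\psi\,(1+Tv\cdot\nabla d).$$
The last domain of integration has area $O(1/j)$. By the hypothesis and compactness, $Tv\cdot\nabla d\to-1$ uniformly on $\{u>v\}$ as $d\to0$. Hence the right side tends to zero, and $(u-v)\psi=0$.
\end{proof}

\section{Proof of Theorems \ref{thm_height} and \ref{thm_remainder}}

In both proofs it suffices to bound $u$ from above, since the same argument applies to $-u$. The barrier is part of a torus whose axis crosses the gap. Its tube radius is comparable to the width, and its other radius is much larger. Tori were used as comparison surfaces at corners by Entekhabi and Lancaster \cite{EL}; see also \cite{CEL}.

\begin{proof}[Proof of Theorem \ref{thm_height}]
For $0<\delta<1/4$, set $b_i=\beta_i+\delta$ if $\beta_i<1$, and $b_i=1+\delta^2$ if $\beta_i=1$. Let $b=b_1+b_2$. We take $\delta$ so small that $b\ne0$, and that $b_i<1$ whenever $\beta_i<1$. Note that $b\ge\delta$ if some $\beta_i=1$. Fix $N\ge\max\{2/|b|,2/\delta\}$. With $X=x-x_0$ and $Y=y-g(x_0)$, define
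$$R=\frac{h_0}{b},\quad L=Nh_0,\quad q=-b_2+\frac YR,\quad\omega=\sqrt{1-q^2},\quad\rho=L+R\omega.$$
Then $L/2\le\rho\le2L$ where $|q|\le1$. On $D=\{|q|<1,\ |X|<\rho\}$, let
$$v=t-\sqrt{\rho^2-X^2},\qquad t=2L+\frac1\kappa\Big(\frac1R+\frac2L\Big).$$
Using $\partial_Y\rho=-q/\omega$, we find
$$Tv=\Big(\frac{\omega X}{\rho},\,q\Big),\qquad\Div Tv=\frac\omega\rho+\frac1R\le\frac2L+\frac1R\le\kappa v.$$
By \eqref{window}, $Tv\cdot\nu=b_i+o(1)>\beta_i$ on $D\cap\Gamma_i$ when $x_0$ is small.

On the arcs $X=\pm\rho$, the vector $Tv=(\pm\omega,q)$ is the outer normal of $D$. If $b>0$, then $\partial D$ is a $C^1$ curve, and $Tv=(0,\pm1)$ is also the outer normal on its two straight sides. If $b<0$, then $|b_1|,|b_2|<1$, so the straight sides do not meet $\overline\Omega$. In both cases Lemma \ref{comparison} gives $u\le t$ in $D\cap\Omega$. Since $\kappa h_0t=b+2/N+2\kappa Nh_0^2$, we obtain, for all small $x_0$,
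\begin{equation}\label{upper}
\kappa h(x_0)\,u(x_0,y)\le\beta+4\delta\quad\mbox{if }(x_0,y)\in D\cap\Omega.
\end{equation}
The set $D$ contains the whole section $\Omega\cap\{x=x_0\}$, except for a piece of length $\delta^2h_0/b\le\delta h_0$ next to each wall with $\beta_i=1$. This finishes the proof when $\beta_1,\beta_2<1$.

Suppose now that $\beta_1=1$; the case $\beta_2=1$ is symmetric. Let $P=(x_0,y)$ lie in the omitted piece next to $\Gamma_1$. Put $b'=\beta+5\delta>0$ and $r=2h_0/b'>h_0/2$. Let $B$ be the disk of radius $r$, with center $Z$, which is tangent from below to $\Gamma_1$ at a point nearest to $P$. The curvature of $\Gamma_1$ is $o(1/h_0)$ in the windows \eqref{window}, so $B$ lies below $\Gamma_1$. Thus $D'=B\cap\{Y>h_0/2\}$ is contained in $\Omega$ and contains $P$. On $D'$, consider
$$v=\frac{b'}{\kappa h_0}+r-\sqrt{r^2-|(x,y)-Z|^2}.$$
We have $\Div Tv=2/r\le\kappa v$, and $Tv$ is the outer normal on the circular part of $\partial D'$. Near the straight part, $u<v$ by \eqref{window} and by \eqref{upper} applied at the neighboring sections. Lemma \ref{comparison} yields $\kappa h_0u(P)\le\beta+5\delta+o(1)$. As $\delta$ is arbitrarily small, the proof is complete.
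\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_remainder}]
We bend the torus along $\Gamma_2$ and make it as long as possible. Put
$$\delta=h'(x_0),\qquad\mu=\frac{\delta}{h_0},\qquad L=\frac{1}{8(1+C_0)\mu},\qquad I=[x_0-4L,x_0+4L].$$
By \eqref{regular}, $h/h'$ is Lipschitz with constant $1+C_0$. It tends to $0$ at the tip, since $\log h$ is unbounded there. Hence $4L\le x_0/2$, $\mu\to\infty$, and $h_0/L\to0$ as $x_0\to0$. On $I$, the ratio of $h'/h$ to $\mu$ lies in $[1/2,2]$, so $h$ and $h'$ are comparable to $h_0$ and $\delta$.

Let $J=\sqrt{1+g'^2}$, $\tau=(1,g')/J$ and $n=(-g',1)/J$. Set $b_i=\beta_i+A\delta$ and $b=b_1+b_2$, where $A$ will be fixed below, and define
$$\xi=\int_{x_0}^xJ+(y-g)\frac{g'}J,\qquad q=-b_2+b\,\frac{y-g}h,\qquad R=\frac h{bJ},$$
$$\omega=\sqrt{1-q^2},\qquad\rho=L+R\omega.$$
We work in $U=\{x\in I,\ -\varepsilon h<y-g<(1+\varepsilon)h\}$. Here $\varepsilon>0$ is fixed so that $\omega$ is bounded away from zero in $U$ when $A\delta$ is small. Under this smallness condition, the constants in the estimates up to \eqref{bent} do not depend on $A$.

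Differentiating and using \eqref{regular}, we get in $U$
\begin{align*}
\nabla\xi&=\tau+O(\delta),&R\nabla q&=n+O(\delta),&R'&=O(\delta),\\
\nabla^2\xi&=O(\mu),&R\nabla^2q&=O(\mu),&R''&=O(\mu).
\end{align*}
Since $d\omega/dq=-q/\omega$ and $d^2\omega/dq^2=-\omega^{-3}$, it follows that
$$\nabla\rho=-\frac q\omega\,n+O(\delta),\qquad\nabla^2\rho=-\frac{n\otimes n}{R\omega^3}+O(\mu).$$
Choose $C_1$ so that $|R|\le C_1h_0$ on $I$, and put
$$\xi_0=(\operatorname{sign}\beta)\big(L-(C_1+2)h_0\big),\qquad D=U\cap\{|\xi-\xi_0|<\rho\}.$$
For small $x_0$, the set $D$ stays away from the ends of $I$ and contains the section $\Omega\cap\{x=x_0\}$. It lies in $\{x>x_0-Ch_0\}$ if $\beta>0$, and in $\{x<x_0+Ch_0\}$ if $\beta<0$.

Let $v=t-\sqrt{\rho^2-(\xi-\xi_0)^2}$ in $D$, with $t$ a constant. In terms of $w=(\xi-\xi_0)/\rho\in(-1,1)$ and $V=w\nabla\xi-\nabla\rho$,
$$Tv=\Psi(w,V):=\frac{V}{\sqrt{1-w^2+|V|^2}}.$$
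Where $w=\pm1$, the vector $V$ is the gradient of $|\xi-\xi_0|-\rho$, so $Tv$ is the outer normal of $D$. The rest of $\partial D$ does not meet $\overline\Omega$. Further,
$$V=w\tau+\frac q\omega n+O(\delta),\qquad\sqrt{1-w^2+|V|^2}=\frac1\omega+O(\delta),$$
$$\nabla w=O(1/L)=O(\mu),\qquad\nabla V=\frac{n\otimes n}{R\omega^3}+O(\mu).$$
The matrix $\partial_V\Psi=(\mathrm{Id}-\Psi\otimes\Psi)/\sqrt{1-w^2+|V|^2}$ therefore satisfies $n\cdot(\partial_V\Psi)n=\omega^3+O(\delta)$. We conclude that
\begin{equation}\label{bent}
Tv=\omega w\,\tau+q\,n+O(\delta),\qquad\Div Tv=\frac1R+O(\mu).
\end{equation}

We have $\nu=n+O(\delta)$ on $\Gamma_1$ and $\nu=-n$ on $\Gamma_2$. Thus $Tv\cdot\nu=\beta_i+A\delta+O(\delta)$ on $D\cap\Gamma_i$, and we fix $A$ so large that this exceeds $\beta_i$. Then $1/R=\beta J/h+O(\mu)$. By \eqref{regular},
$$(J/h)'=-(1+o(1))\,h'/h^2.$$
In view of the position of $D$, this gives $\Div Tv\le\beta J(x_0)/h_0+C\mu$ in $D$. Take $t=2L+(\beta J(x_0)/h_0+C\mu)/\kappa$. Then $\Div Tv\le\kappa v$, and Lemma \ref{comparison} shows that $u(x_0,y)\le t$. Since $L=o(\mu)$, this is the required upper bound.
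\end{proof}

\section{Proof of Theorem \ref{thm_critical}}

Throughout this section $u$ is a solution with $\gamma_1=\gamma$ and $\gamma_2=\pi-\gamma$. We write $c=\cos\gamma$ and $s=\sin\gamma>0$. By Theorem \ref{thm_height},
\begin{equation}\label{small}
u=o(1/h)\quad\mbox{as }x\to0.
\end{equation}
The flux through a section,
$$F(x)=\int_{g(x)}^{f(x)}Tu(x,y)\cdot e_1\,dy,$$
is continuous and satisfies $|F|\le h$. By \eqref{gauss},
\begin{equation}\label{balance}
\kappa\int_{\Omega(x_1,x_2)}u=F(x_2)-F(x_1)+c\big(\ell(x_2)-\ell(x_1)\big).
\end{equation}

We shall see that a section cannot carry more flux than $(s+o(1))h$, and that $u$ can be steep only where nearly this much is carried. Comparing \eqref{balance} with \eqref{Theta} then leads to the threshold $|c|\Theta=s$.

We begin with an estimate of Harnack type: a value of $u$ at one point is almost attained across the whole gap nearby. The proof uses De Giorgi's density estimates \cite{G}, together with a counting argument of the kind used for quasiminimal sets in \cite{DS}. To get constants independent of the width, we flatten the gap, as was done for linear conormal problems in \cite{LY}.

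\begin{lemma}\label{harnack}
For every $K\ge1$ there is $R=R(K,\gamma)\ge1$ with the following property. If $P_0=(x_0,y_0)\in\Omega$ and $x_0$ is sufficiently small, then there is $p$ with $|p-x_0|\le Rh_0$ such that
$$u\ge u(P_0)-Rh_0\quad\mbox{in }\Omega(p-Kh_0,p+Kh_0).$$
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $\gamma$. We first choose $R$ large, and then $\varepsilon>0$ small in terms of $R$. Translate $(x_0,g(x_0),u(P_0))$ to the origin and dilate all three variables by $1/h_0$, keeping the notation. The equation becomes $\Div Tu=H$. By \eqref{small} and \eqref{window}, if $x_0$ is small, then
$$|H|+|f'|+|g'|+|h-1|\le\varepsilon\quad\mbox{for }|x|\le4R.$$
Let $q$ be the function, affine in $y$, which equals $c\sqrt{1+f'^2}$ on $\Gamma_1$ and $c\sqrt{1+g'^2}$ on $\Gamma_2$. Then $|q_y|\le C\varepsilon$ and $|q|\le1-\eta$, where $\eta=(1-|c|)/2$. The right side of \eqref{weak} equals $\int_\Omega\partial_y(q\varphi)$, so
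\begin{equation}\label{conormal}
\int_\Omega(Tu-qe_2)\cdot\nabla\varphi+(H-q_y)\varphi=0.
\end{equation}
Note that $(Tu-qe_2)\cdot\nabla u\ge\eta|\nabla u|-1$.

Let $E=\{z<u(x,y)\}\subset\Omega\times\bR$. Let $\zeta(x,z)\ge0$ be Lipschitz with compact support in $\{|x|<4R\}$, and take $\varphi=\int_{-\infty}^u\zeta(x,z)\,dz$ in \eqref{conormal}. Using also $\int_\Omega\zeta(x,u)=\int_E\zeta_z$, we obtain
\begin{equation}\label{caccioppoli}
\int_\Omega\zeta(x,u)\sqrt{1+|\nabla u|^2}\le C\int_E\big(|\nabla\zeta|+\varepsilon\zeta\big).
\end{equation}
The left side is the integral of $\zeta$ against the perimeter measure of $E$ in $\Omega\times\bR$. Applying this to $-u$, we get the same inequality with $E$ replaced by its complement.

The map $y\mapsto(y-g)/h$ identifies $(\Omega\cap\{|x|<4R\})\times\bR$ with part of the slab $\bR\times(0,1)\times\bR$, with uniform bi-Lipschitz bounds. Bounded sets $G$ in the slab satisfy the relative isoperimetric inequality
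\begin{equation}\label{isoperimetric}
\min\{|G|^{2/3},|G|^{1/2}\}\le C\operatorname{Per}(G).
\end{equation}
Indeed, divide the slab into unit cubes, and let $m$ of them be more than half filled by $G$. If $m=0$, sum the relative isoperimetric inequalities of the cubes. If $m\ge1$, these cubes have at least $\sqrt m$ faces in common with the others. Hence $\sqrt m\le C\operatorname{Per}(G)$, while $|G|\le m+C\operatorname{Per}(G)$.

Write $Q_r(x_1,z_1)=\{(x,y,z)\in\Omega\times\bR~|~|x-x_1|<r,\ |z-z_1|<r\}$. Suppose that $|x_1|\le R$ and $z_1=u(x_1,y_1)$ for some $y_1$. Then $V(r)=|E\cap Q_r(x_1,z_1)|$ is positive for all $r>0$. By \eqref{caccioppoli} and the coarea formula, for almost every $r\le R$,
$$\operatorname{Per}(E\cap Q_r)=\operatorname{Per}(E;Q_r)+V'(r)\le C\big(V'(r)+\varepsilon V(r)\big).$$
We insert this into \eqref{isoperimetric}. Since $V\le8R^2$, the term $\varepsilon V$ can be absorbed. Integrating the resulting differential inequality, and doing the same for the complement of $E$, we find
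\begin{equation}\label{density}
\min\{|E\cap Q_r|,\ |Q_r\setminus E|\}\ge\frac1C\min\{r^3,r^2\},\qquad0<r\le R.
\end{equation}
In particular $\operatorname{Per}(E;Q_1(x_1,z_1))\ge1/C$, by the relative isoperimetric inequality in $Q_1(x_1,z_1)$.

Take $R$ to be a multiple of $K$, and divide $Q_R(0,0)$ into boxes of the form $Q_K$. By \eqref{caccioppoli}, $\operatorname{Per}(E;Q_{2R}(0,0))\le CR$. Each box that meets the graph of $u$ accounts for perimeter at least $1/C$, with bounded overlap. So at most $CR$ boxes meet the graph, and their total volume is at most $CRK^2$. On the other hand, $|E\cap Q_R(0,0)|\ge R^2/C$ by \eqref{density}. If $R/K^2$ is large enough, some box $Q_K(p,z_1)$ therefore meets $E$ but not the graph. Being connected, it lies in $E$. This means that $u\ge z_1+K\ge-R$ for $|x-p|<K$.
\end{proof}

From now on $N=R(1,\gamma)$. For $0<\sigma<s$ we put
$$m_\sigma=(s^2-\sigma^2)^{-1/2},\qquad\lambda_\sigma=\sigma m_\sigma,\qquad C_\sigma=10N(1+m_\sigma).$$

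\begin{lemma}\label{slope}
Let $0<\sigma'<\sigma<s$ and $K\ge3N$. For all sufficiently small $x_0$, and all points $P_i=(x_i,y_i)\in\Omega$ with $|x_i-x_0|\le Kh_0$ and $x_2-x_1\ge3Nh_0$,
\begin{align}
F(x_0)\ge-\sigma'h_0\quad&\Longrightarrow\quad u(P_1)-u(P_2)\le\lambda_\sigma(x_2-x_1)+C_\sigma h_0,\label{down}\\
F(x_0)\le\sigma'h_0\quad&\Longrightarrow\quad u(P_2)-u(P_1)\le\lambda_\sigma(x_2-x_1)+C_\sigma h_0.\label{up}
\end{align}
\end{lemma}

\begin{proof}
We prove \eqref{down}; then \eqref{up} follows by considering $-u$. The linear function $\Pi=m_\sigma(-\sigma x+cy)$ satisfies $|\nabla\Pi|\le m_\sigma$ and $T\Pi=(-\sigma,c)$. By \eqref{window}, $T\Pi\cdot\nu=\beta_i+o(1)$ on $\Gamma_i$. Let $w=u-\Pi$, and suppose that the conclusion of \eqref{down} fails. Since $|y_1-y_2|\le2h_0$,
$$w(P_1)-w(P_2)>(C_\sigma-2m_\sigma)h_0.$$
Apply Lemma \ref{harnack}, with $K=1$, to $u$ at $P_1$ and to $-u$ at $P_2$. We get $p_1,p_2$ with $|p_i-x_i|\le1.1Nh_0$, so that $p_1<p_2$, and such that
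\begin{align*}
w&\ge t_1:=w(P_1)-(2N+4Nm_\sigma)h_0\quad\mbox{for $x$ near }p_1,\\
w&\le t_2:=w(P_2)+(2N+4Nm_\sigma)h_0\quad\mbox{for $x$ near }p_2.
\end{align*}
The choice of $C_\sigma$ ensures that $t_1>t_2$. In $G=\Omega(p_1,p_2)$, let
$$\varphi=\min\Big\{1,\frac{(w-t_2)_+}{t_1-t_2}\Big\}.$$
This function equals $1$ near $x=p_1$ and $0$ near $x=p_2$. From \eqref{weak} and the divergence theorem,
\begin{align*}
\int_GTu\cdot\nabla\varphi&=-F(p_1)+\sum_i\beta_i\int_{\partial G\cap\Gamma_i}\varphi-\kappa\int_Gu\varphi,\\
\int_GT\Pi\cdot\nabla\varphi&=\sigma h(p_1)+\sum_i\int_{\partial G\cap\Gamma_i}(T\Pi\cdot\nu)\,\varphi.
\end{align*}
We have $(Tu-T\Pi)\cdot\nabla\varphi\ge0$, $p_2-p_1=O(h_0)$, and $\int_G|u|=o(h_0)$ by \eqref{small}. Subtracting the two identities gives $F(p_1)\le-\sigma h_0+o(h_0)$. Finally, $F(x_0)=F(p_1)+o(h_0)$ by \eqref{balance}, \eqref{small} and $\ell'(0)=0$. Thus $F(x_0)<-\sigma'h_0$ for small $x_0$.
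\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_critical}(a)]
By hypothesis, $c=0$ or $|c|\Theta<s$. So there are $\sigma'\in(0,s)$ and $M,r_0>0$ such that
\begin{equation}\label{subcritical}
|c|\,|\ell(x_2)-\ell(x_1)|\le\sigma'\big(h(x_1)+h(x_2)\big)+M|\Omega(x_1,x_2)|
\end{equation}
for $0<x_1<x_2\le r_0$. Fix $\sigma\in(\sigma',s)$ and put $\Lambda=\lambda_\sigma+C_\sigma/(3N)$. We decrease $r_0$ so that, on $(0,r_0]$, Lemma \ref{slope} holds with $K=3N$, $3N|h'|<1/4$, and $h|u|\le1$.

Let $P_0=(x_0,y_0)\in\Omega$ with $x_0$ small. Lemma \ref{harnack}, with $K=5N$, provides $p\in(0,r_0)$ such that
\begin{equation}\label{block}
u\ge t:=u(P_0)-1\quad\mbox{for }|x-p|\le4Nh(p).
\end{equation}
Let $x_+$ be the smallest point of $[p,r_0]$ at which $F\le-\sigma'h$, and $x_+=r_0$ if there is none. Let $x_-$ be the largest point of $(0,p]$ at which $F\ge\sigma'h$, and $x_-=0$ if there is none. The two inequalities cannot both hold at $p$, so $x_-<x_+$. We claim that
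\begin{equation}\label{chain}
u(x,y)\ge t-\Lambda|x-p|\quad\mbox{in }\Omega(x_-,x_+).
\end{equation}

For $|x-p|\le4Nh(p)$ this follows from \eqref{block}. Let $p+4Nh(p)<x<x_+$, and set $x'=x-3Nh(x)$. Since $3N|h'|<1/4$, we have $p\le x'<x$. As $F(x)>-\sigma'h(x)$, \eqref{down} gives
$$u(x,y)\ge u(x',y')-\Lambda(x-x')\quad\mbox{for all }(x',y')\in\Omega.$$
Finitely many such steps lead into the region in \eqref{block}, and \eqref{chain} follows. For $x_-<x<p-4Nh(p)$ we argue in the same way, with $x'=x+3Nh(x)$ and \eqref{up}.

If $x_+=r_0$, then \eqref{chain} gives $t\le\Lambda r_0+1/h(r_0)$. Otherwise $F(x_+)\le-\sigma'h(x_+)$. We also have $F(x_-)\ge\sigma'h(x_-)$, where both sides are read as their limit $0$ if $x_-=0$. Then \eqref{chain}, \eqref{balance} and \eqref{subcritical} yield
\begin{align*}
\kappa(t-\Lambda r_0)|\Omega(x_-,x_+)|&\le F(x_+)-F(x_-)+c\big(\ell(x_+)-\ell(x_-)\big)\\
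&\le M|\Omega(x_-,x_+)|.
\end{align*}
In either case
$$u(P_0)\le1+\Lambda r_0+\max\{1/h(r_0),\,M/\kappa\}.$$
The same bound holds for $-u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_critical}(b)]
Here $c\ne0$ and $|c|\Theta>s$. After a reflection in the $x$-axis, which does not change $\Theta$, we may assume $c>0$. We cut off small triangles, as is customary at corners \cite{F,LS}.

Let $G_\pm$ be bounded by the section $\{x=x_0\}$, the arc of $\Gamma_1$ between $x_0$ and $x_0\pm(c/s)h_0$, and the segment joining the far end of this arc to $(x_0,g(x_0))$. By \eqref{window}, the segment lies in $\Omega$ apart from its endpoints. The arc has length $(c/s+o(1))h_0$, and the segment has length $(1/s+o(1))h_0$. Also $\int_{G_\pm}|u|=o(h_0)$ by \eqref{small}. Hence \eqref{gauss} gives
$$\pm F(x_0)\ge\Big(\frac{c^2}s-\frac1s-o(1)\Big)h_0=-(s+o(1))h_0.$$
That is, $|F|\le(s+o(1))h$.

Suppose that $|u|\le M_0$ near the tip. Then \eqref{balance} shows that, for every $\eta>0$ and all sufficiently small $x_1<x_2$,
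$$c\,|\ell(x_2)-\ell(x_1)|\le(s+\eta)\big(h(x_1)+h(x_2)\big)+\kappa M_0|\Omega(x_1,x_2)|.$$
Thus $c\Theta\le s$, a contradiction.
\end{proof}

\section{Monotone and oscillating cusps}

\begin{proof}[Proof of Corollary \ref{cor_monotone}]
We have $\ell'=\psi h'$, where
$$\psi=\frac{f'+g'}{\sqrt{1+f'^2}+\sqrt{1+g'^2}}\to0\quad\mbox{as }x\to0.$$
If $h$ is nondecreasing, then $|\ell(x_2)-\ell(x_1)|\le h(x_2)\sup_{(0,x_2)}|\psi|$. If $f,g\in C^{1,1}$, then $\psi$ is Lipschitz, and
$$\ell(x_2)-\ell(x_1)=\big[\psi h\big]_{x_1}^{x_2}-\int_{x_1}^{x_2}\psi'h.$$
In both cases $\Theta=0$, and $u$ is bounded by Theorem \ref{thm_critical}.

Now let $h$ be nondecreasing. Then $|\Omega(0,x)|\le xh(x)$ and $\ell=o(h)$, so \eqref{balance} gives $F=o(h)$. Fix $\sigma\in(0,s)$, $\sigma'=\sigma/2$ and $K\ge3N$. Both conclusions of Lemma \ref{slope} then hold for all small $x_0$.

Let $P=(x,y)$ and $P'=(x',y')$ be points of $\Omega$ with $x'\le x$ small. Put $x_1=x$ and $x_{j+1}=x_j-Kh(x_j)$, and stop at the first $j$ with $x_j-x'\le Kh(x_j)$. Choose points on these sections, starting from $P$. At each step $u$ changes by at most $\lambda_\sigma+C_\sigma/K$ times the length of the step. The last point and $P'$ can both be compared, by Lemma \ref{slope}, with a point of the section at $x_j+3Nh(x_j)$. Therefore
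$$|u(P)-u(P')|\le\Big(\lambda_\sigma+\frac{C_\sigma}K\Big)x+C(K,\sigma,\gamma)\,h(x).$$
It follows that $u$ has a limit $u_0$ at the tip, and that $\limsup|u-u_0|/x\le\lambda_\sigma+C_\sigma/K$. Let $K\to\infty$, and then $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_examples}]
Let $g=0$, and for an integer $k\ge1$ and $A\ge0$ let
$$f(x)=x^{2k+1}+Ax^{2k+2}\sin(x^{-k-1}),$$
on an interval so short that $f>0$. Then
$$f'=-A(k+1)x^k\cos(x^{-k-1})+O(x^{2k}),\qquad f''=O(x^{-2}),$$
so $f\in C^{1,k/(k+2)}$. We have $\ell'=f'^2/2+O(f'^4)$. An integration by parts shows that $\int_0^xt^{2k}\cos(2t^{-k-1})\,dt=O(x^{3k+2})$. Hence
$$\lim_{x\to0}\frac{\ell(x)}{h(x)}=\theta_0:=\frac{A^2(k+1)^2}{4(2k+1)}.$$
Since $0\le\ell(x_2)-\ell(x_1)\le\ell(x_2)$, we get $\Theta\le\theta_0$. Letting $x_1\to0$ in \eqref{Theta}, and using $|\Omega(0,x)|=o(h(x))$, we get $\Theta\ge\theta_0$. So every finite value of $\Theta$ occurs, with $k$ as large as we like.

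For $\Theta=\infty$, take $f=x^{2k+2}+x^{2k+3}\sin(x^{-k-2})$. The same computation gives $f\in C^{1,k/(k+3)}$, and shows that $\ell$ is of order $x^{2k+1}$. Thus $\ell/h\to\infty$, while $|\Omega(0,x)|=o(h(x))$. The last assertion of the corollary now follows from Theorem \ref{thm_critical}(b).
\end{proof}

\begin{remark}\label{rem_zero}
Let $\gamma_2=0$, and suppose that $\Gamma_2$ is $C^2$ near a point $P$, with $g''>0$ and curvature $k$ at $P$. A chord of small length $d$ near $P$ cuts off a lens of area $(1+o(1))kd^3/12$. The arc of the lens is longer than the chord by $(1+o(1))k^2d^3/24$. By \eqref{gauss},
$$\limsup_{(x,y)\to P}\kappa u(x,y)\ge k/2.$$
So some bound on the curvature is needed in the last statement of Theorem \ref{thm_height}. Moreover, for $g=x^{3/2}$, $f=2x^{3/2}$, $\gamma_1=\pi$ and $\gamma_2=0$, no solution is bounded, although $h$ is increasing.
\end{remark}

\end{document}
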